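\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\dm}{{\rm d}^-}
\newcommand{\tdm}{\tilde{\rm d}^-}
\newcommand{\ii}{{\boldsymbol i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Background Geometries and Half of the Exterior Derivative}
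\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calderbank showed that a gauge field on an $n$-dimensional integrable
background geometry, with gauge group acting transitively on an
$\ell$-manifold, determines a background geometry of dimension
$n+\ell\leqslant4$, and that every background geometry with a freely acting
symmetry group arises locally in this way. This paper gives a short and
complete proof, which treats all pairs $(n,\ell)$ at once. Riccati,
spinor-vortex, Einstein--Weyl and selfdual spaces are described by one object:
a rank four conformal bundle with an operator modelled on the antiselfdual part
of the exterior derivative. The gauge field equation is the condition for this
object to pull back to an associated bundle. The background equation is the
vanishing of a tensor which pulls back with it.
\end{abstract}

\section{Introduction}

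\subsection*{Background}

Reduction of the selfduality equation for conformal $4$-manifolds by a
symmetry group leads to Einstein--Weyl spaces in dimension three, spinor-vortex
spaces in dimension two, and Riccati spaces in dimension one. These spaces,
together with the selfdual spaces themselves, are the \emph{integrable
background geometries} of Calderbank~\cite{Cal:ibg}. Each supports a gauge
theory, namely a curved form of the Bogomolny, Hitchin or Nahm equation.

The main result of~\cite{Cal:ibg} (Theorems~6.1 and~8.1 there, with the
converse in Section~2) says that solutions of these gauge field equations are
themselves background geometries of higher dimension. It contains the
Jones--Tod correspondence~\cite{JoTo} and its generalization
in~\cite{Cal:sde}, the switch map of Maszczyk, Mason and
Woodhouse~\cite{MMW,MaWo}, and the conformal part of the constructions of
Ashtekar--Jacobson--Smolin~\cite{AJS} and Ward~\cite{Ward}.

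The proof in~\cite{Cal:ibg} has two stages. When $n+\ell=4$, one builds a
conformal connection with torsion on the total space, computes its curvature,
and extracts the Weyl part for each $n$, using a lemma of Joyce~\cite{Joy}.
When $n+\ell<4$, one solves an auxiliary Abelian gauge field equation in order
to reach dimension four, and then takes a quotient. It remains to show that the
result does not depend on the auxiliary solution. This is done by exhibiting
formulae for three pairs $(n,\ell)$, whose derivations are largely omitted
because of their length.

\subsection*{Overview}

On a conformal $4$-manifold, both the selfdual Yang--Mills equation and the
antiselfdual Weyl curvature can be written using only the operator
$\dm\colon\alpha\mapsto(\dd\alpha)^-$ on $1$-forms. I take such an operator,
on a rank four bundle over a manifold of any dimension $n\leqslant4$, as the
basic object. In a frame it amounts to four vector fields $X_a$ and twelve
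functions $c^i_a$ such that
\[
[X_0,X_i]+[X_j,X_k]+\sum_a c^i_aX_a=0
\]
for cyclic $(i,j,k)$. The proof then consists of two observations.
\begin{enumerate}\itemsep=0pt
\item[(i)] The functions $c^i_a$ are the components of an $\so(3)$ gauge
field. In every dimension, the background equation is the symmetric traceless
part of the gauge field equation for this field.
\item[(ii)] Let $\cA_a$ take values in the vector fields on a manifold
$\Sigma$. Then $\cA$ solves the gauge field equation if and only if the vector
fields $X_a+\cA_a$ satisfy the displayed relation \emph{with the same
functions} $c^i_a$.
\end{enumerate}
By (ii) the functions $c^i_a$ do not change on passing to the total space, so
by (i) the background equation continues to hold. There is no detour through
dimension four, no auxiliary equation to solve, and no curvature to compute on
the total space. The only result quoted is the standard decomposition of the
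Riemann tensor in four dimensions~\cite{AHS}.

Several ingredients have precedents. The displayed relation with $c=0$ is the
equation of Mason--Newman~\cite{MaNe}, Joyce~\cite{Joy} and
Dunajski~\cite{Dun}. That half of the commutators of a frame determine half of
the Weyl curvature is implicit in the Lax pair for selfduality
(\cite[Chapter~13]{MaWo}, \cite[Section~2]{Grant}, \cite{CaKr}), and gauge
fields are added to such Lax pairs in~\cite{Bog}. A related formula for the
Weyl tensor appears in~\cite{FoSa}. Lemma~\ref{lem:W} below is a form of
Joyce's lemma which does not need a $4$-manifold. The identification of
antiselfdual $2$-forms with vectors on a $3$-manifold, used in
Section~\ref{s:three}, is also the basis of Gauduchon's proof of the Jones--Tod
correspondence, presented in~\cite{Cal:sde}. Finally, pulling back a bundle
while changing its map to the tangent bundle is the action construction for Lie
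algebroids~\cite{Mac}. The contribution here is to retain only half of the
algebroid differential, and to show that this half is exactly the data of a
background geometry.

\subsection*{User guide}

Section~\ref{s:half} introduces the operator and its curvature.
Section~\ref{s:bg} recalls the definitions of~\cite{Cal:ibg} and matches them
with Section~\ref{s:half}. The main theorem and its converse are proved in
Section~\ref{s:main}. I work in Euclidean signature until the addendum to that
section. Section~\ref{s:ex} is an illustration and is not needed for the proof.

\subsection*{Notation}

The index $a$ runs from $0$ to $3$, the index $m$ from $1$ to $3$, and
$(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. The imaginary unit is
$\ii$, and $\sym_0$ denotes the symmetric traceless part of a matrix.

Let $E$ be an oriented conformal vector bundle of rank four. A \emph{frame}
means a local frame $e_a$, orthonormal for some compatible metric
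$\ip{\cdot,\cdot}$, such that $(e_1,e_2,e_3,e_0)$ is positively oriented. The
dual coframe is $\theta^a$. The bundle $\wedge^2_-E^*$ is then spanned by the
forms $\theta^0\wedge\theta^i+\theta^j\wedge\theta^k$, and the antiselfdual part
$\beta^-$ of a $2$-form $\beta$ is recorded by the components
\[
\beta_i=\beta(e_0,e_i)+\beta(e_j,e_k).
\]
Define skew complex structures $J_i$ on $E^*$ by $J_i\theta^0=\theta^i$ and
$J_i\theta^j=\theta^k$. Then
\begin{equation}\label{eq:J}
J_iJ_j=J_k=-J_jJ_i,\qquad (\alpha\wedge\alpha')_i=\ip{J_i\alpha,\alpha'}.
\end{equation}
The $J_i$ span a bundle $\so_-$, and $\co(E^*)=\so_-\oplus\so_+\oplus\mathbb R$,
where the last two summands commute with the first.

\section{Half derivatives and the gauge field equation}\label{s:half}

Let $E$ be as above, over a manifold $Q$, and let $\rho\colon E\to TQ$ be a
surjective bundle map. Use $\rho$ to regard $T^*Q$ as a subbundle of $E^*$. In
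particular, the differential $\dd f$ of a function is a section of $E^*$.

\begin{defn}
A \emph{half derivative} on $Q$ consists of such a pair $(E,\rho)$ and a linear
operator $\dm\colon{\rm C}^\infty(Q,E^*)\to{\rm C}^\infty(Q,\wedge^2_-E^*)$ with
\[
\dm(f\alpha)=(\dd f\wedge\alpha)^-+f\,\dm\alpha,\qquad \dm(\dd f)=0
\]
for all functions $f$ and all sections $\alpha$ of $E^*$.
\end{defn}

It follows that $\dm\alpha=(\dd\alpha)^-$ when $\alpha$ is an ordinary
$1$-form on $Q$. In a frame, put
\[
X_a=\rho(e_a),\qquad c^i_a=(\dm\theta^a)_i,\qquad c^i=\sum_ac^i_a\theta^a.
\]
The first axiom (the Leibniz rule) says that, for
$\alpha=\sum_a\alpha_a\theta^a$,
\begin{equation}\label{eq:dm}
(\dm\alpha)_i=X_0\alpha_i-X_i\alpha_0+X_j\alpha_k-X_k\alpha_j+\ip{c^i,\alpha}.
\end{equation}
Given this, the second axiom says that
\begin{equation}\label{eq:str}
[X_0,X_i]+[X_j,X_k]+\sum_ac^i_aX_a=0.
\end{equation}

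Let $\cV=\ker\rho$ and identify $\cV^\perp$ with $TQ$, so that
$E=TQ\oplus\cV$. A \emph{gauge field} on a principal $G$-bundle over $Q$ is a
connection $A$ together with a Higgs field $\Phi$, i.e., a section of $\cV^*$
with values in the adjoint bundle. In a local trivialization these combine to
give a $\mathfrak g$-valued section $\cA=A+\Phi$ of $E^*$. Define
\begin{equation}\label{eq:F}
\cF(\cA)=\dm\cA+\tfrac12[\cA\wedge\cA]^-
=\bigl(F^A+\tfrac12[\Phi\wedge\Phi]\bigr)^-+\bigl(\dm\Phi+[A\wedge\Phi]^-\bigr).
\end{equation}
The last expression and the Leibniz rule show that $\cF$ is gauge covariant.
The \emph{gauge field equation} is $\cF(\cA)=0$.

The elements $\frac12J_m$ form a basis of $\so(3)$ with
$[\frac12J_j,\frac12J_k]=\frac12J_i$. Hence any three sections $\gamma^m$ of
$E^*$ define a local $\so(3)$ gauge field $\gamma=\frac12\sum_m\gamma^mJ_m$, and
the components of $\cF(\gamma)$ form the $3\times3$ matrix
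\[
\Omega(\gamma)^i_m=(\dm\gamma^i+\gamma^j\wedge\gamma^k)_m.
\]
This applies in particular to the forms $c^m$.

\begin{defn}
The \emph{Weyl curvature} of a half derivative is $W=\sym_0\Omega(c)$.
\end{defn}

To see that $W$ is a tensor, consider operators $\nabla$ from sections of $E^*$
to sections of $E^*\otimes E^*$ with
$\nabla(f\alpha)=\dd f\otimes\alpha+f\nabla\alpha$. In a frame,
$\nabla_a=X_a+\Gamma_a$ for some matrices $\Gamma_a$. Call $\nabla$ an
\emph{adapted connection} if
\[
\Gamma_a\in\co(4)\qquad\text{and}\qquad
\dm\alpha=\Bigl(\sum_a\theta^a\wedge\nabla_a\alpha\Bigr)^-.
\]
Neither condition depends on the frame. The first allows us to write
$\Gamma_a=\frac12\sum_m\gamma^m_aJ_m+S_a$ with $S_a\in\so_+\oplus\mathbb R$.
The forms $\gamma^m=\sum_a\gamma^m_a\theta^a$ then represent the gauge field
induced by $\nabla$ on the bundle $\so_-$. By gauge covariance,
$\Omega(\gamma)$ represents a section of $\wedge^2_-E^*\otimes\so_-$. The two
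factors are canonically isomorphic up to scale, so $\sym_0\Omega(\gamma)$ is a
tensor.

\begin{lem}\label{lem:W}
Adapted connections exist locally, and $W=\sym_0\Omega(\gamma)$ for each of
them. In particular $W$ is a tensor, and its vanishing may be tested in any
frame.
\end{lem}

\begin{proof}
By~\eqref{eq:J} and~\eqref{eq:dm}, the second condition on $\nabla$ is
$c^i=\sum_a\Gamma_a^{\rm T}J_i\theta^a$. Since
$J_mJ_i=-J_iJ_m-2\delta_{im}$, this reads
\begin{equation}\label{eq:xi}
c^i=\gamma^i+J_i\xi,\qquad\text{where}\quad
\xi=\tfrac12\sum_mJ_m\gamma^m+\sum_aS_a^{\rm T}\theta^a.
\end{equation}
For existence, take $\gamma=c$ and choose scalars $S_a$ which make $\xi=0$.

Now let $\nabla$ be any adapted connection. Commuting $\Gamma_a$ with $J_i$
gives
\[
\nabla(J_i\xi)=J_i\nabla\xi+\gamma^k\otimes J_j\xi-\gamma^j\otimes J_k\xi.
\]
Substitute~\eqref{eq:xi} into $\dm c^i+c^j\wedge c^k$, and compute
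$\dm(J_i\xi)$ using $\nabla$. The terms mixing $\gamma$ and $\xi$ cancel,
leaving
\[
\Omega(c)^i_m-\Omega(\gamma)^i_m
=\Bigl(\sum_a\theta^a\wedge J_i\nabla_a\xi+J_j\xi\wedge J_k\xi\Bigr)_m
=-\sum_a\ip{\theta^a,J_mJ_i\nabla_a\xi}+\delta_{im}\ip{\xi,\xi}.
\]
The symmetric part of the right hand side is a multiple of $\delta_{im}$.
\end{proof}

\section{The background geometries}\label{s:bg}

Let $n=\dim Q$. The splitting $E=TQ\oplus\cV$ shows that $(E,\rho)$ amounts to
a conformal structure on $Q$ and a conformal bundle $\cV$ of rank $4-n$ whose
bundle of lengths is identified with that of $Q$, denoted $L$. I take $Q$ and
$\cV$ to be oriented; otherwise the data below are twisted by the orientation
bundle of $Q$.

The operator $\dm$ is prescribed on $T^*Q$. On $\cV^*$ it can be any operator
satisfying the Leibniz rule. In each dimension, I now identify such operators
with the data of~\cite{Cal:ibg}, and read off $\cF$ and $W$.

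\subsection{One dimension: Riccati spaces}

The data are a conformal connection $D$ on $\cV$ and a section $\cB$ of
$T^*Q\otimes\Sym_0\cV$. They define a \emph{Riccati space} if
$D\cB=2(\cB^2)_0$, where the subscript denotes the traceless part. The gauge
field equation is the generalized Nahm equation
$D^A\Phi-{*[\Phi,\Phi]}=\cB\cdot\Phi$.

The map $\beta\otimes\alpha\mapsto(\beta\wedge\alpha)^-$ identifies
$T^*Q\otimes\cV^*$ with $\wedge^2_-E^*$, so $\dm$ on $\cV^*$ is an arbitrary
linear connection. Since $\mathfrak{gl}(3)=\co(3)\oplus\Sym_0$, it has the form
$D-\cB$ for a unique pair $(D,\cB)$.

Choose a $D$-parallel coframe $\theta^m$ of $\cV$, and a coordinate $r$ with
$\theta^0=-\dd r$. Then $c^i=\sum_m\cB_{im}\theta^m$. With a prime denoting
$\dd/\dd r$, equations~\eqref{eq:dm} and~\eqref{eq:F} give
\[
\cF(\cA)_i=-\Phi_i'-[A(\partial_r),\Phi_i]+[\Phi_j,\Phi_k]+\sum_m\cB_{im}\Phi_m,
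\]
whose vanishing is the generalized Nahm equation. Applying the same formula to
$c$ gives $\Omega(c)=-\cB'+\operatorname{cof}\cB+\cB^2$. The cofactor matrix of
the traceless symmetric matrix $\cB$ is $\cB^2-\frac12\tr(\cB^2)\id$, and hence
\[
W=-\cB'+2(\cB^2)_0.
\]

\subsection{Two dimensions: spinor-vortex spaces}\label{s:two}

Here $Q$ is a Riemann surface and $\cV$ is a complex line bundle $\cW$, with a
Hermitian metric on $\cW^{-1}TQ$. The data are a holomorphic structure on $\cW$
and sections $\cC$ of $\cW^{-2}TQ$ and $\psi$ of $\cW^{-1}$. They define a
\emph{spinor-vortex space} if
\begin{equation}\label{eq:sv}
\bar\partial\cC=0,\qquad\bar\partial\psi=-3\cC\bar\psi,\qquad
s=|\psi|^2-2|\cC|^2.
\end{equation}
In the last equation, the Chern connection on $\cW^{-1}TQ$ has curvature
$-\ii s\operatorname{vol}$, and the norms are those of the real tensors
$\psi+\bar\psi$ and $\cC+\bar\cC$. The gauge field equations, for the complex
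linear part $\Phi$ of the Higgs field, are the generalized Hitchin equations
\begin{equation}\label{eq:hit}
\bar\partial^A\Phi=\cC\bar\Phi,\qquad
F^A-[\Phi,\bar\Phi]=\psi\wedge\bar\Phi+\bar\psi\wedge\Phi.
\end{equation}

Choose a frame in which $\theta^0+\ii\theta^1=\dd z$ for a holomorphic
coordinate $z$. Then $\eps=\theta^2-\ii\theta^3$ spans $\cW^{-1}$, and the area
forms $\eps\wedge\bar\eps$ and $\dd z\wedge\dd\bar z$ are identified
in~\eqref{eq:hit}. Write $\beta_\pm=\beta_2\pm\ii\beta_3$. The only nonzero
components of the products of $\dd z,\dd\bar z,\eps,\bar\eps$ are
\[
(\dd\bar z\wedge\eps)_+=(\dd z\wedge\bar\eps)_-=4,\qquad
(\eps\wedge\bar\eps)_1=-(\dd z\wedge\dd\bar z)_1=2\ii.
\]
The general real operator on $\cV^*$ satisfying the Leibniz rule is therefore
given, for $\alpha=u\eps+v\bar\eps$, by
\begin{equation}\label{eq:dm2}
\begin{gathered}
(\dm\alpha)_+=4(u_{\bar z}+bu-\cC v),\qquad
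(\dm\alpha)_-=4(v_z+\bar bv-\bar\cC u),\\
(\dm\alpha)_1=2\ii(\psi v-\bar\psi u),
\end{gathered}
\end{equation}
where $b,\cC,\psi$ are arbitrary complex functions. Invariantly, the $+$
component is a real linear operator from $\cW^{-1}$ to
$\wedge^{0,1}\otimes\cW^{-1}$. Its complex linear part is a holomorphic
structure, $\bar\partial\eps=b\,\dd\bar z\otimes\eps$, and its antilinear part
is given by the tensor $\cC\eps^2\otimes\partial_z$. The $1$ component is given
by the tensor $\psi\eps$. These are exactly the data above. For
$\cA=A+\Phi\eps+\bar\Phi\bar\eps$ we find
\[
\cF_+=4\bigl(\Phi_{\bar z}+[A(\partial_{\bar z}),\Phi]+b\Phi-\cC\bar\Phi\bigr),
\qquad
\cF_1=-2\ii\bigl(F^A(\partial_z,\partial_{\bar z})-[\Phi,\bar\Phi]
-\psi\bar\Phi+\bar\psi\Phi\bigr),
\]
so $\cF=0$ is~\eqref{eq:hit}.

Now put $c^\pm=c^2\pm\ii c^3$, and use the same convention for the upper index
of $\Omega=\Omega(c)$. Since $\ip{\eps,\bar\eps}=2$, equation~\eqref{eq:dm2}
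gives
\[
c^1=\ii(\psi\eps-\bar\psi\bar\eps),\qquad c^+=2(b\bar\eps-\cC\eps),\qquad
c^-=\overline{c^+}.
\]
The rows $\Omega^1$ and $\Omega^+$ are the components of
$\dm c^1+\frac\ii2c^+\wedge c^-$ and $\dm c^++\ii c^1\wedge c^+$ respectively.
Applying~\eqref{eq:dm2} once more,
\begin{gather*}
\Omega^+_+=-8(\cC_{\bar z}+2b\cC),\qquad
\Omega^1_+=4\ii(\psi_{\bar z}+b\psi+\cC\bar\psi),\qquad
\Omega^+_1=8\ii\cC\bar\psi,\\
\Omega^1_1=4(\psi\bar\psi-\cC\bar\cC+b\bar b),\qquad
\Omega^+_-=8(b_z+b\bar b+\cC\bar\cC)=\overline{\Omega^-_+}.
\end{gather*}
The symmetric traceless part of $\Omega$ vanishes if and only if
$\Omega^+_+=0$, $\Omega^1_++\Omega^+_1=0$ and
$\Omega^+_-+\Omega^-_+=4\Omega^1_1$. That is,
\[
\cC_{\bar z}+2b\cC=0,\qquad\psi_{\bar z}+b\psi=-3\cC\bar\psi,\qquad
b_z+\bar b_{\bar z}=2(\psi\bar\psi-2\cC\bar\cC).
\]
The Chern connection has the form $b\,\dd\bar z-\bar b\,\dd z$ in the frame
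$\eps\otimes\partial_z$, so $s=2(b_z+\bar b_{\bar z})$. Also
$|\psi|^2=4\psi\bar\psi$ and $|\cC|^2=4\cC\bar\cC$. Thus $W=0$
is~\eqref{eq:sv}.

\subsection{Three dimensions: Einstein--Weyl spaces}\label{s:three}

Here $\cV=L$. The datum is a connection $D$ on $L$, or equivalently the
torsion-free conformal connection (Weyl connection) on $Q$ which induces it. It
defines an \emph{Einstein--Weyl space} if $\sym_0\operatorname{Ric}^D=0$. The
gauge field equation is the generalized Bogomolny equation ${*D^A\Phi}=F^A$.

As in one dimension, $\wedge^2_-E^*\cong T^*Q\otimes\cV^*$, so $\dm$ on $\cV^*$
is an arbitrary connection $D$. In a frame with $\theta^0\in\cV^*$ we have
$\cF(\cA)_i=F^A(e_j,e_k)-(D^A_{e_i}\Phi)(e_0)$, whose vanishing is the
generalized Bogomolny equation.

The direct sum of the Weyl connection on $T^*Q$ with $D$ on $\cV^*$ is an
adapted connection. The infinitesimal rotation of the
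$(\theta^j,\theta^k)$-plane has $\so_-$ part $\frac12J_i$, so $\gamma$ is the
$\so(3)$ part of the Weyl connection, with zero Higgs field. Hence
$\Omega(\gamma)$ is the Hodge dual of the $\so(3)$ part of the curvature of
$D$. The Ricci contraction of this part is $\Omega-(\tr\Omega)\id$, up to sign
and transposition, and the scalar part of the curvature contributes only a skew
term. By Lemma~\ref{lem:W}, $W=\pm\sym_0\operatorname{Ric}^D$.

\subsection{Four dimensions: selfdual spaces}

Here $E=TQ$ and $\dm\alpha=(\dd\alpha)^-$, so there are no further data, and
$\cF=0$ is the selfdual Yang--Mills equation. The Levi-Civita connection of any
compatible metric is adapted. For it, $\Omega(\gamma)$ is a nonzero constant
multiple of the block $\wedge^2_-\to\wedge^2_-$ of the curvature operator. This
block is $W^-+\frac1{12}\operatorname{scal}\cdot\id$, where $W^-$ is the
antiselfdual Weyl tensor~\cite[Section~1]{AHS}. By Lemma~\ref{lem:W}, $W=0$ if
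and only if $W^-=0$, i.e., $Q$ is a \emph{selfdual space}.

\medskip
The four cases together prove the following.

\begin{prop}\label{p:dict}
On a manifold of dimension $1$, $2$, $3$ or $4$, half derivatives correspond
canonically to the data of a background geometry. Under this correspondence,
$W=0$ is the background equation and $\cF=0$ is the gauge field equation.
\end{prop}

\section{Background geometries from gauge fields}\label{s:main}

Let $H$ be a group of diffeomorphisms of an $\ell$-manifold $\Sigma$, not
necessarily finite-dimensional. Identify its Lie algebra $\mathfrak h$ with a
Lie algebra of vector fields on $\Sigma$, using minus the infinitesimal action
so that brackets are preserved. Let $(A,\Phi)$ be a gauge field on a principal
$H$-bundle $P\to Q$, and let $\pi\colon P\times_H\Sigma\to Q$ be the associated
bundle. Then $A$ defines horizontal lifts $X\mapsto X^A$, and $\Phi$ defines a
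map $\widehat\Phi$ from $\pi^*\cV$ to the vertical bundle. Set
\begin{equation}\label{eq:pull}
\tilde E=\pi^*E,\qquad\tilde\rho(X+U)=X^A+\widehat\Phi(U),\qquad
\tdm\pi^*\alpha=\pi^*\dm\alpha,
\end{equation}
for $X\in TQ$ and $U\in\cV$.

In a frame of $E$ and a local trivialization of $P$, the vector fields
$\tilde\rho(e_a)$ are $\tilde X_a=X_a+\cA_a$. The operator $\tdm$ has a unique
extension to all sections of $\tilde E^*$ satisfying the Leibniz rule for
$\tilde\rho$: it is given by~\eqref{eq:dm}, with $\tilde X_a$ in place of $X_a$
and the same functions $c^i_a$. By uniqueness the extension is globally
defined. Expanding the brackets and comparing with~\eqref{eq:dm}
and~\eqref{eq:F} gives
\begin{equation}\label{eq:key}
[\tilde X_0,\tilde X_i]+[\tilde X_j,\tilde X_k]+\sum_ac^i_a\tilde X_a
=\Bigl([X_0,X_i]+[X_j,X_k]+\sum_ac^i_aX_a\Bigr)+\cF(\cA)_i.
\end{equation}
The first term on the right is tangent to $Q$, and the second to $\Sigma$.

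\begin{thm}[{\cite[Theorems~6.1 and~8.1]{Cal:ibg}}]\label{th:main}
Let $Q$ be an $n$-dimensional background geometry, and let $H$ act transitively
on an $\ell$-manifold $\Sigma$, with $n+\ell\leqslant4$. Let $(A,\Phi)$ solve
the gauge field equation on a principal $H$-bundle $P\to Q$, and let $M$ be the
open subset of $P\times_H\Sigma$ on which $\widehat\Phi$ is surjective. Then
\eqref{eq:pull} makes $M$ into an $(n+\ell)$-dimensional background geometry.
In particular, if $n+\ell=4$, the direct sum conformal structure on
$TM\cong\pi^*(TQ\oplus\cV)$ is selfdual.
\end{thm}

\begin{proof}
By Proposition~\ref{p:dict}, $Q$ carries a half derivative with $W=0$, and
$\cF(\cA)=0$. The map $\tilde\rho$ is surjective on $M$, and the right hand
side of~\eqref{eq:key} vanishes. Hence \eqref{eq:pull} is a half derivative on
$M$. In the pulled back frame its forms $c^i$ are the pullbacks of those of
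$Q$, and $\tdm$ commutes with pullback. Therefore $\tilde W=\pi^*W=0$. By
Lemma~\ref{lem:W} and Proposition~\ref{p:dict}, $M$ is a background geometry.
\end{proof}

If $\Sigma=H$ is a Lie group acting on itself by left translation, then right
translation preserves~\eqref{eq:pull}, so $H$ acts freely on $M$ by
automorphisms. The converse comes from reading~\eqref{eq:key} in the other
direction.

\begin{thm}\label{th:conv}
Let an $\ell$-dimensional Lie group $H$ act freely and properly by automorphisms
on a background geometry $M$ of dimension $n+\ell$, with $n\geqslant1$. Then
$Q=M/H$ is a background geometry, and $M$ is obtained by Theorem~\ref{th:main},
with $\Sigma=H$, from a solution of the gauge field equation on the principal
bundle $\pi\colon M\to Q$. The same holds locally for a Lie algebra of
infinitesimal automorphisms with pointwise linearly independent generators.
\end{thm}

\begin{proof}
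The group acts on the half derivative $(\tilde E,\tilde\rho,\tdm)$ of $M$. Let
$E=\tilde E/H$ and $\rho=\pi_*\tilde\rho$, and let $\dm$ be the restriction of
$\tdm$ to invariant sections. Then $\tilde\rho$ maps $\cV=\ker\rho$ onto the
vertical bundle, which defines a Higgs field $\Phi$. It maps $\cV^\perp$ onto an
invariant horizontal distribution, which defines a connection $A$. Thus
\eqref{eq:pull} holds by construction, and so does~\eqref{eq:key}.

This time the left hand side of~\eqref{eq:key} vanishes, and hence so do both
terms on the right. So $\dm$ is a half derivative on $Q$ and $\cF(\cA)=0$.
Finally $\pi^*W=\tilde W=0$, so $Q$ is a background geometry. For a Lie algebra
action, $M$ is locally equivariantly isomorphic to an open subset of
$Q\times H$, and the same argument applies.
\end{proof}

\begin{rems}\quad
\begin{enumerate}\itemsep=0pt
\item[(i)] The identity $\tilde W=\pi^*W$ holds whether or not $W$ vanishes.
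Thus a conformal $4$-manifold with a free symmetry group is selfdual if and only
if its quotient satisfies the background equation. This gives Theorems~2.3, 2.6
and~2.9 of~\cite{Cal:ibg}.
\item[(ii)] For $n+\ell<4$, the geometry on $M$ is the one constructed
in~\cite{Cal:ibg}, up to the sign convention for $\widehat\Phi$. Indeed,
adjoining an auxiliary Abelian field adds new components to the vector fields
$\tilde X_a$, and taking the quotient deletes them again. Neither step changes
the functions $c^i_a$.
\item[(iii)] Both proofs allow $Q$ to be a point, if $W=0$ is taken as the
definition of a zero-dimensional geometry. The $c^i_a$ are then constants
subject to $\sym_0\bigl(\ip{c^i,c^m}+\ip{J_mc^j,c^k}\bigr)=0$. This is the
quadratic condition left to the reader at the end
of~\cite[Section~7]{Cal:ibg}.
\end{enumerate}
\end{rems}

\subsection*{Addendum: other signatures}

All the frame identities above are polynomial and hold over $\mathbb C$. They
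therefore apply to holomorphic geometries and, using complex frames, to real
bundles $E$ of signature $(2,2)$. In Section~\ref{s:two} the barred quantities
become independent of the unbarred ones, and each equation is accompanied by its
formal conjugate.

Definiteness was used only to split $E$ as $TQ\oplus\cV$, and for this it is
enough that $\cV$ be nondegenerate. Hence Theorem~\ref{th:main} holds on the
open set where $\widehat\Phi$ is surjective with nondegenerate kernel, the last
condition being vacuous if $n+\ell=4$. Theorem~\ref{th:conv} holds when the
orbits are nondegenerate. This covers all the non-null reductions
of~\cite{Cal:ibg}.

\section{Interlude: an explicit formula}\label{s:ex}

The proof is constructive. The bundle $\ker\tilde\rho$ on $M$ is the kernel of
$\widehat\Phi$, and the new data are found by applying $\tdm$ to a coframe of
this kernel. Here is the calculation for $n=2$ and $\ell=1$.

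Let $t$ be a coordinate on $\Sigma$, and denote $\partial/\partial t$ by a dot.
Write $A=-(\alpha\,\dd z+\bar\alpha\,\dd\bar z)\partial_t$ and
$\Phi=\phi\,\partial_t$. As sections of $\tilde E^*$,
\[
\eta:=\dd t+\alpha\,\dd z+\bar\alpha\,\dd\bar z=\phi\eps+\bar\phi\bar\eps.
\]
The form $\nu=\ii(\phi\eps-\bar\phi\bar\eps)$ is orthogonal to $T^*M$ and has
the same length as $\eta$. It is therefore the inverse length scale of the
metric $g=4\phi\bar\phi\,\dd z\,\dd\bar z+\eta^2$, and the Weyl $1$-form
$\omega$ in this gauge is defined by $\tdm\nu=-(\omega\wedge\nu)^-$.

The first equation in~\eqref{eq:hit} reads
$\phi_{\bar z}-\bar\alpha\dot\phi+b\phi=\cC\bar\phi-\dot{\bar\alpha}\phi$.
Using this, \eqref{eq:dm2} and the Leibniz rule, we obtain
\[
(\tdm\nu)_+=4\ii(2\cC\bar\phi-\dot{\bar\alpha}\phi),\qquad
(\tdm\nu)_1=2(\psi+\dot\phi)\bar\phi+2(\bar\psi+\dot{\bar\phi})\phi.
\]
Since $(\dd\bar z\wedge\nu)_+=4\ii\phi$ and $(\eta\wedge\nu)_1=4\phi\bar\phi$,
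it follows that
\[
\omega=\Bigl(\dot\alpha-\frac{2\bar\cC\phi}{\bar\phi}\Bigr)\dd z
+\Bigl(\dot{\bar\alpha}-\frac{2\cC\bar\phi}{\phi}\Bigr)\dd\bar z
-\frac12\Bigl(\frac{\psi+\dot\phi}{\phi}
+\frac{\bar\psi+\dot{\bar\phi}}{\bar\phi}\Bigr)\eta.
\]
This is the Einstein--Weyl structure stated in~\cite[Section~8.2]{Cal:ibg}.

\end{document}
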